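\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Main}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

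\begin{document}

\title{A parabolic-free formula for parabolic induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Levi subgroup of a reductive group $G$ over a local non-archimedean field of any characteristic. We write the restriction map from the cocenter of $G$ to the cocenter of $M$ as a single integral over $G/M$, in which no parabolic subgroup occurs. This gives a short proof of the theorem of Kazhdan and Varshavsky that normalized parabolic induction of invariant generalized functions is independent of the parabolic subgroup and preserves stability. An appendix contains a direct proof of their extension of the Lusztig--Spaltenstein theorem to infinite fields.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

\noindent Let $F$ be a local non-archimedean field, $\G$ a connected reductive group over $F$, and $G=\G(F)$. The group $G$ acts by conjugation on the space $\cH(G)$ of compactly supported smooth measures. The space of coinvariants $\cH(G)_G$ is the cocenter of $G$. Its linear dual $\wh{C}^G(G)$, with the weak topology, is the space of invariant generalized functions. It contains the character $\chi_\pi$ of every admissible representation $\pi$.

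Let $\P=\M\U$ be a Levi decomposition of a parabolic subgroup of $\G$, and let $\underline{i}_{P;M}^G$ be the functor of normalized parabolic induction. Kazhdan and Varshavsky defined a restriction map $r_{P;M}^G:\cH(G)_G\to\cH(M)_M$. They proved the following about this map and its dual, the continuous map $i_{P;M}^G:\wh{C}^M(M)\to\wh{C}^G(G)$.

\begin{Main}[{\cite[Cor 6.3, 6.6 and 6.13]{KV}}]
Let $\rho$ be any admissible representation of $M$, and let $\pi=\underline{i}_{P;M}^G(\rho)$.

(a) We have $i_{P;M}^G(\chi_\rho)=\chi_\pi$.

(b) The maps $r_{P;M}^G$ and $i_{P;M}^G$, and the set of composition factors of $\pi$, are the same for all $\P$ with Levi subgroup $\M$.

(c) If $\chi\in\wh{C}^M(M)$ is stable, then so is $i_{P;M}^G(\chi)$. In particular, if $\rho$ is stable, then so is $\pi$.
\end{Main}

The purpose of this note is to give an elementary proof of this theorem.

The class $r_{P;M}^G(f\,dg)$ is represented by a constant term $f_P\in C_c^\infty(M)$. Set $\Delta(m)=\det(\Ad m^{-1}-1,\fg/\fm)$. At points $m$ with $\Delta(m)\neq0$, a classical change of variables expresses $f_P(m)$ through the values of $f$ on conjugates of $m$. The difficulty lies in the locus $\Delta=0$, which may support invariant generalized functions.

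We avoid this locus. Since $F$ is totally disconnected, one can choose a small central element $z(m)\in M$, depending on $m$ in a locally constant and conjugation invariant way, such that $\tau(m):=z(m)m$ satisfies $\Delta(\tau(m))\neq0$ for \emph{every} $m\in M$. Then $f_P=f_P\circ\tau$, so the change of variables applies at all points, and gives
\[
r_{P;M}^G(f\,dg)=\int_{G/M}\Big[\,|\Delta(\tau(m))|^{1/2}f(g\tau(m)g^{-1})\,dm\,\Big]\,d\dot g .
\]
Here the brackets denote the class in $\cH(M)_M$, and the integral is a finite sum. Assertion (b) can be read off from this formula, and the same computation gives (c) by Fubini's theorem.

The proof in \cite{KV} also compares $r_{P;M}^G$ with a map that does not involve $\P$, but that map is defined only over the locus $\Delta\neq0$, and takes values in a different space. Its construction rests on a finiteness theorem for generalized Grothendieck--Springer resolutions over Chevalley spaces, proved by passing to a simply connected cover and using the connectedness of centralizers. It also needs a formalism of measures with relatively compact support, and an injectivity statement to return to $\cH(M)_M$. All these steps are replaced here by the existence of $\tau$, which comes down to counting the roots of a polynomial in one variable.

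The other proofs of (b) known to us rely on density theorems. As noted in \cite{KV}, one can combine \cite[Lem 5.4]{BDK} with the density of characters \cite[Thm B]{Ka} (compare also \cite[Section 2]{CH}). In characteristic zero one can use instead the density of regular semisimple orbital integrals (\cite[Thm 3.1]{HC2}, \cite[Thm B.1]{KV}). We use none of these results. In particular, the last one, which is the subject of a separate appendix of \cite{KV}, is neither needed nor reproved.

Several of our ingredients are old. The constant term and the change of variables (Lemma \ref{L:HC}) go back to Harish-Chandra \cite{HC1}, and the computation of the induced character (Proposition \ref{P:char}) is essentially that of van Dijk \cite{vD}. We include their proofs. The idea that small central translations let one escape from the locus $\Delta=0$ is taken from the proof of \cite[Lem 6.5]{KV}. What we add is the map $\tau$ and the resulting formula on the whole of $M$.

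In the appendix we reprove the result of \cite{KV} on induced conjugacy classes over an infinite field, by writing down the required rational curve.

The plan is as follows. Section 1 contains the change of variables. In Section 2 we describe the restriction map and compute the induced character. In Section 3 we construct $\tau$, prove the formula, and deduce (a) and (b). In Section 4 we deduce (c).

\section{Preliminaries on parabolic subgroups}

\noindent In this section $F$ is any field. Varieties over $F$ are denoted by bold letters, their sets of $F$-points by the corresponding italic letters, and Lie algebras by gothic letters.

\begin{Emp}\label{E:facts}
{\bf Standard facts.} Let $\G$ and $\P=\M\U$ be as above, and let $\U^-$ be the unipotent radical of the opposite parabolic subgroup. For (a) and (b) below see \cite[Sections 14 and 20]{Bo}, and for (c) see \cite[Exp XXVI, Prop 2.1]{SGA}.

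(a) There is a central cocharacter $\lambda:\mathbb{G}_m\to\M$, defined over $F$, all of whose weights on $\fg/\fm$ are non-zero.

(b) The product map $\U^-\times\P\to\G$ is an open embedding. The variety $\G/\P$ is projective, and $(\G/\P)(F)=G/P$.

(c) There is an $\M$-stable filtration $\U=\U_1\supset\dots\supset\U_{n+1}=1$ by smooth closed subgroups such that $[\U,\U_i]\subset\U_{i+1}$, and each $\V_i:=\U_i/\U_{i+1}$ is a vector group on which $\M$ acts linearly. Torsors under vector groups over an affine variety are trivial, so each morphism of varieties $\U_i\to\V_i$ has a section $s_i$.
\end{Emp}

\begin{Emp}\label{E:disc}
{\bf The discriminant.} (a) For $m\in\M$ we set
\[
\Delta(m):=\det(\Ad m^{-1}-1,\fg/\fm),\qquad \Delta_U(m):=\det(\Ad m^{-1}-1,\fu),
\]
and we let $\M^{\reg}\subset\M$ be the open subvariety $\Delta\neq0$. Its elements need not be semisimple.

(b) The roots in $\fu^-$ are opposite to those in $\fu$, so the eigenvalues of $\Ad m$ on $\fu^-$ are inverse to those on $\fu$. Hence
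\begin{equation}\label{Eq:disc}
\Delta(m)=\pm\det(\Ad m,\fu)\,\Delta_U(m)^2 .
\end{equation}

(c) When $F$ is local, we set $\delta(m):=|\det(\Ad m,\fu)|$ for $m\in M$.
\end{Emp}

\begin{Lem}\label{L:HC}
Set $\theta_m(u):=m^{-1}umu^{-1}$, so that $umu^{-1}=m\,\theta_m(u)$.

(a) The map $(m,u)\mapsto(m,\theta_m(u))$ is an automorphism of the variety $\M^{\reg}\times\U$.

(b) Let $F$ be local non-archimedean, and let $du$ be a Haar measure on $U$. Then for all $m\in M^{\reg}$ and $\varphi\in C_c^\infty(P)$ we have
\[
\delta(m)^{1/2}\int_U\varphi(mu)\,du=|\Delta(m)|^{1/2}\int_U\varphi(umu^{-1})\,du .
\]
\end{Lem}

\begin{proof}
(a) Use the coordinates $u=s_1(v_1)\cdots s_n(v_n)$ on $\U$, where $v_i\in\V_i$. Fix $i$ and write $u=u'u''$, where $u'$ is the product of the first $i-1$ factors. Since $\V_i$ is central in $\U/\U_{i+1}$, we have $\theta_m(u)\equiv\theta_m(u')\theta_m(u'')$ modulo $\U_{i+1}$. So the $i$-th coordinate of $\theta_m(u)$ has the form
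\[
(\Ad m^{-1}-1)v_i+b_i(m,v_1,\dots,v_{i-1})
\]
for a morphism $b_i$. The determinants of $\Ad m^{-1}-1$ on the spaces $\V_i$ have product $\Delta_U(m)$, which is invertible on $\M^{\reg}$ by \eqref{Eq:disc}. Solving for $v_1,\dots,v_n$ in turn, we get the inverse morphism.

(b) In these coordinates $du$ is a product of Haar measures on the $V_i$. The triangular form of $\theta_m$ gives $\int\varphi(mu)\,du=|\Delta_U(m)|\int\varphi(m\theta_m(u))\,du$. It remains to apply \eqref{Eq:disc}.
\end{proof}

\section{Restriction and characters of induced representations}

\noindent In Sections 2--4 the field $F$ is local non-archimedean. We fix Haar measures $dg$, $dm$ and $du$ on $G$, $M$ and $U$.

\begin{Emp}\label{E:X}
{\bf Representatives for $G/P$.} (a) By \ref{E:facts}(b), the compact totally disconnected space $G/P$ is a finite disjoint union of sets $g_iX_iP/P$, where $g_i\in G$ and $X_i\subset U^-$ is compact and open. Set $X:=\bigsqcup_i g_iX_i$. Then $X$ is compact, and the product map $X\times U\times M\to G$ is a homeomorphism.

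(b) The restriction of $dg$ to $U^-UM$ is left $U^-$-invariant and right $P$-invariant, so it equals $du^-du\,dm$ for a Haar measure $du^-$ on $U^-$. Transporting $du^-$ to each $g_iX_i$, we get a measure $dx$ on $X$ such that
\begin{equation}\label{Eq:haar}
dg=dx\,du\,dm\qquad(g=xum).
\end{equation}
Thus $X\times U\cong G/M$, and $dx\,du$ is the $G$-invariant quotient measure $d\dot g:=dg/dm$.
\end{Emp}

\begin{Emp}\label{E:res}
{\bf The restriction map.} For $f\in C_c^\infty(G)$ and $x,y\in X$, define functions in $C_c^\infty(M)$ by
\[
f_{x,y}(m):=\delta(m)^{1/2}\int_U f(xmuy^{-1})\,du,\qquad f_P:=\int_X f_{x,x}\,dx .
\]
The map $(x,y)\mapsto f_{x,y}$ is locally constant, so the last integral is a finite sum. We set
\[
r_{P;M}^G(f\,dg):=[f_P\,dm]\in\cH(M)_M .
\]
We will see in Corollary \ref{C:indep} that this depends only on the class of $f\,dg$ in $\cH(G)_G$.
\end{Emp}

\begin{Emp}\label{E:compare}
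{\bf Comparison.} Let us check that this is the map defined in \cite[3.9 and 6.1]{KV}. Nothing below uses this paragraph.

(a) Let $\wt G$ be the quotient of $G\times P$ by the relations $(g,p)\sim(gk,k^{-1}pk)$, $k\in P$. It carries a $G$-invariant measure $\mu$, which is left-invariant along the fibers of $\wt G\to G/P$, and which corresponds at $[1,1]$ to $dg$ under the isomorphism $\det\mathfrak{p}\otimes\det(\fg/\mathfrak{p})\cong\det\fg$. The recipe of \cite{KV} is to lift $f(gpg^{-1})\mu$ to a compactly supported smooth measure on $G\times P$, push the lift forward to $P$ and then to $M$, multiply by $\delta^{1/2}$, and take the class in $\cH(M)_M$.

(b) We have $\wt G\cong X\times P$, and the listed properties of $\mu$ give $\mu=dx\,dp$, where $dp=dm\,du$ for $p=mu$. Let $dk$ be the Haar probability measure on a compact open subgroup of $P$. As a lift we can take the image of $f(xpx^{-1})\,dx\,dk\,dp$ under $(x,k,p)\mapsto(xk,k^{-1}pk)$. Its pushforward to $P$ is an average of $P$-conjugates of $\big(\int_Xf(xpx^{-1})\,dx\big)dp$. So the recipe yields $[f_P\,dm]$.
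\end{Emp}

\begin{Prop}\label{P:char}
Let $(\rho,W)$ be an admissible representation of $M$, and let $\pi=\underline{i}_{P;M}^G(\rho)$. Then $\chi_\pi(f\,dg)=\chi_\rho(f_P\,dm)$ for all $f\in C_c^\infty(G)$.
\end{Prop}

\begin{proof}
We realize $\pi$ by left translations on the locally constant functions $\psi:G\to W$ such that $\psi(gum)=\delta(m)^{-1/2}\rho(m)^{-1}\psi(g)$. Restriction to $X$ identifies this space with $C^\infty(X,W)$. Using \eqref{Eq:haar}, and then inverting $u$ and $m$, we get
\[
(\pi(f\,dg)\psi)(x)=\int_Gf(xg^{-1})\psi(g)\,dg=\int_X\rho(f_{x,y}\,dm)\,\psi(y)\,dy .
\]
Choose a finite partition of $X$ into open sets $Y_a\ni y_a$ such that $f_{x,y}$ is constant on each $Y_a\times Y_b$. The image of $\pi(f\,dg)$ consists of functions that are constant on each $Y_a$. On such functions $\pi(f\,dg)$ acts by the matrix of finite rank operators $\vol(Y_b)\rho(f_{y_a,y_b}\,dm)$. Its trace is $\sum_a\vol(Y_a)\chi_\rho(f_{y_a,y_a}\,dm)=\chi_\rho(f_P\,dm)$.
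\end{proof}

\section{The formula and independence of $\P$}

\begin{Lem}\label{L:shift}
Let $Z_0$ be an open subgroup of the center of $M$. There is a locally constant map $z:M\to Z_0$ with finite image such that

(i) $z(m)=z(m')$ whenever $m$ and $m'$ are conjugate under $\M(\overline F)$;

(ii) $z(m)m\in M^{\reg}$ for every $m\in M$.
\end{Lem}

\begin{proof}
Let $\fg/\fm=\bigoplus_{i\neq0}\fg_i$ be the weight decomposition for the cocharacter $\lambda$ of \ref{E:facts}(a). We have $\Delta(\lambda(t)m)=0$ only if, for some $i$, the element $t^i$ is an eigenvalue of $\Ad m^{-1}$ on $\fg_i$. For each $m$, this happens for at most $N:=\sum_i|i|\dim\fg_i$ values of $t$.

Choose distinct $t_0,\dots,t_N\in F^\times$ so close to $1$ that all $z_j:=\lambda(t_j)$ lie in $Z_0$. Set $z(m):=z_j$, where $j$ is the smallest index for which $|\Delta(z_jm)|$ is maximal. The maximum is positive, which gives (ii). Each function $m\mapsto\Delta(z_jm)$ is invariant under $\M(\overline F)$-conjugation, which gives (i). Finally, when $m$ varies slightly, the non-zero numbers among the $|\Delta(z_jm)|$ do not change and the others stay small. So $z$ is locally constant.
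\end{proof}

\begin{Emp}\label{E:setup}
{\bf Set-up.} (a) Let $f\in C_c^\infty(G)$. Since $f_P\in C_c^\infty(M)$, it is invariant under translation by some open subgroup $Z_0$ of the center of $M$. Let $z:M\to Z_0$ be any map as in Lemma \ref{L:shift}, and set $\tau(m):=z(m)m$. Then $\tau:M\to M^{\reg}$ is continuous and commutes with conjugation, and $f_P\circ\tau=f_P$. As $z$ has finite image, $\tau^{-1}(A)$ is compact for every compact $A\subset M$.

(b) For $g\in G$ we define $\Phi_g\in C_c^\infty(M)$ by
\[
\Phi_g(m):=|\Delta(\tau(m))|^{1/2}f(g\tau(m)g^{-1}).
\]
For $a\in M$ we have $\Phi_{ga}(m)=\Phi_g(ama^{-1})$. Hence the class $[\Phi_g\,dm]\in\cH(M)_M$ depends only on the coset $gM$.
\end{Emp}

\begin{Thm}\label{T:formula}
In the situation of \ref{E:setup}, the function $gM\mapsto[\Phi_g\,dm]$ on $G/M$ is locally constant with compact support, and
\begin{equation}\label{Eq:formula}
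r_{P;M}^G(f\,dg)=\int_{G/M}[\Phi_g\,dm]\,d\dot g .
\end{equation}
\end{Thm}

\begin{proof}
Applying Lemma \ref{L:HC}(b) at the point $\tau(m)$ to the functions $p\mapsto f(xpx^{-1})$, we get
\begin{equation}\label{Eq:point}
f_P(m)=f_P(\tau(m))=\int_{X\times U}\Phi_{xu}(m)\,dx\,du\qquad\text{for every }m\in M.
\end{equation}

The function $(x,u,m)\mapsto\Phi_{xu}(m)$ is locally constant, and we claim that its support is compact. Choose compact sets $A\subset M$ and $B\subset U$ such that $P\cap X^{-1}\supp(f)X\subset AB$. If $\Phi_{xu}(m)\neq0$, then $\tau(m)\in A$ and $\theta_{\tau(m)}(u)\in B$. Thus $m$ lies in the compact set $A':=\tau^{-1}(A)$, and $(\tau(m),\theta_{\tau(m)}(u))$ lies in the compact subset $\tau(A')\times B$ of $M^{\reg}\times U$. By Lemma \ref{L:HC}(a), the element $u$ also lies in a fixed compact set.

Our function therefore belongs to $C_c^\infty(X\times U)\otimes C_c^\infty(M)$. So \eqref{Eq:point} expresses $f_P$ as a finite linear combination of the $\Phi_{xu}$, and we may pass to classes in $\cH(M)_M$. The theorem follows, because $(X\times U,dx\,du)\cong(G/M,d\dot g)$.
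\end{proof}

\begin{Cor}\label{C:indep}
The map $r_{P;M}^G$ factors through $\cH(G)_G$. It is independent of $\P$, of $X$ and of the Haar measures.
\end{Cor}

\begin{proof}
Given $f$ and two choices $(\P,X)$ and $(\P',X')$, take $Z_0$ which fixes both constant terms. Then one map $\tau$ serves for both choices, and the right-hand sides of \eqref{Eq:formula} coincide. They are also unchanged if we rescale $dm$ or $dg$, keeping $f\,dg$ fixed.

In the same way, one map $\tau$ serves both for $f$ and for a conjugate $y\mapsto f(g_0yg_0^{-1})$. Passing to this conjugate replaces $\Phi_g$ by $\Phi_{g_0g}$, which does not change the integral.
\end{proof}

Thus the dual map $i_{P;M}^G:\wh C^M(M)\to\wh C^G(G)$ is defined and is independent of $\P$. Like every dual map, it is weakly continuous.

\begin{Cor}\label{C:factors}
Let $\rho$ be an admissible representation of $M$, and let $\pi=\underline{i}_{P;M}^G(\rho)$. Then $\chi_\pi=i_{P;M}^G(\chi_\rho)$. The character and the composition factors of $\pi$ are independent of $\P$.
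\end{Cor}

\begin{proof}
The equality is Proposition \ref{P:char}, so $\chi_\pi$ is independent of $\P$. For each compact open subgroup $K\subset G$, the character determines the semisimplification of the finite-dimensional module $\pi^K$ over the Hecke algebra of $(G,K)$. Hence it determines the composition factors of $\pi$ having a non-zero $K$-fixed vector.
\end{proof}

\section{Stability}

\begin{Emp}\label{E:stable}
{\bf Stable orbital integrals.} (a) Let $\S\subset\G$ be a maximal torus defined over $F$. A non-zero $\G$-invariant top degree form on $\G/\S$ defines a measure $d_{G/S}$ on $(\G/\S)(F)$, which we are free to rescale. Let $\gamma\in S$ be regular in $\G$, that is, $\alpha(\gamma)\neq1$ for all roots $\alpha$ of $(\G,\S)$. For $f\in C_c^\infty(G)$ one sets
\[
O^{\st}_{\gamma,G}(f):=\int_{(\G/\S)(F)}f(y\gamma y^{-1})\,d_{G/S}(y).
\]
The integrand has compact support, since the conjugacy class of $\gamma$ in $\G$ is closed and $\S$ has finite index in the centralizer of $\gamma$.

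(b) An element $\chi\in\wh C^G(G)$ is \emph{stable} if it lies in the weak closure of the span of the functionals $f\,dg\mapsto O^{\st}_{\gamma,G}(f)$ (compare \cite[6.9 and 6.12]{KV}). By linear algebra, this means that $\chi(f\,dg)=0$ whenever all the $O^{\st}_{\gamma,G}(f)$ vanish. Stability of an admissible representation means stability of its character.
\end{Emp}

\begin{Prop}\label{P:descent}
In the situation of \ref{E:setup}, let $\S\subset\M$ be a maximal torus defined over $F$, and let $\gamma\in S$ be regular in $\M$. Then $\tau(\gamma)\in S$ is regular in $\G$, and for a suitable scaling of $d_{G/S}$ we have
\[
O^{\st}_{\gamma,M}(f_P)=|\Delta(\tau(\gamma))|^{1/2}\,O^{\st}_{\tau(\gamma),G}(f).
\]
\end{Prop}

\begin{proof}
Since $z(\gamma)$ is central in $\M$, we have $\tau(\gamma)\in S$, and the roots of $\M$ take the same values at $\gamma$ and at $\tau(\gamma)$. The other roots of $\G$ differ from $1$ at $\tau(\gamma)$, because $\Delta(\tau(\gamma))\neq0$.

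Since $(\G/\P)(F)\cong X$ and $\P/\S\cong\U\times\M/\S$, the map $(x,u,y)\mapsto xuy$ is a bijection
\[
X\times U\times(\M/\S)(F)\to(\G/\S)(F).
\]
As in \ref{E:X}(b), the invariant form on $\G$ restricts to a product of invariant forms on $\U^-\times\U\times\M$. Dividing by the invariant form on $\S$, we get the same statement for $\U^-\times\U\times\M/\S\subset\G/\S$. So we may take $d_{G/S}=dx\,du\,d_{M/S}$.

By Lemma \ref{L:shift}(i), we have $\tau(y\gamma y^{-1})=y\tau(\gamma)y^{-1}$ for all $y\in(\M/\S)(F)$. Hence \eqref{Eq:point} reads
\[
f_P(y\gamma y^{-1})=|\Delta(\tau(\gamma))|^{1/2}\int_{X\times U}f\big((xuy)\tau(\gamma)(xuy)^{-1}\big)\,dx\,du,
\]
and it remains to integrate over $y$.
\end{proof}

\begin{Cor}\label{C:stable}
If $\chi\in\wh C^M(M)$ is stable, then $i_{P;M}^G(\chi)$ is stable. If $\rho$ is a stable representation of $M$, then $\underline{i}_{P;M}^G(\rho)$ is stable.
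\end{Cor}

\begin{proof}
Suppose that all stable orbital integrals of $f\in C_c^\infty(G)$ vanish. By Proposition \ref{P:descent}, so do those of $f_P$. Hence $i_{P;M}^G(\chi)(f\,dg)=\chi(f_P\,dm)=0$. The second assertion now follows from Corollary \ref{C:factors}.
\end{proof}

Corollaries \ref{C:indep}, \ref{C:factors} and \ref{C:stable} together give the theorem of the introduction.

\appendix
\section{Induced conjugacy classes}

\begin{Emp}
{\bf Notation.} Let $F$ be an infinite field, and let $\G$ and $\P=\M\U$ be as in Section 1.

(a) For an $\Ad M$-invariant subset $C\subset M$, let $C_{P;G}$ be the union of the $G$-conjugates of $CU$.

(b) Following \cite[A.4]{KV}, for $A\subset G$ we let $\sat'(A)$ be the set of all points $w(t_0)$, where $w:\V\to\G$ is a morphism from an open subvariety of $\mathbb{A}^1$, $t_0\in V$, and $w(V\smallsetminus\{t_0\})\subset A$. The \emph{saturation} $\sat(A)$ is the smallest set $A'\supset A$ with $\sat'(A')=A'$. It contains $\sat'(A)$.
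\end{Emp}

For a unipotent conjugacy class $C$, the second assertion below is \cite[Thm A.5]{KV}, which extends a theorem of Lusztig and Spaltenstein \cite{LS}. As in \cite{KV}, we deform along the center of $\M$ and use properness. Working with a single curve makes Chevalley spaces and relative saturation unnecessary.

\begin{Thm}
Let $\Q=\M\U_{\Q}$ be another parabolic subgroup with Levi subgroup $\M$. Then $C_{P;G}\subset\sat'(C_{Q;G})$. Consequently, $\sat(C_{P;G})=\sat(C_{Q;G})$.
\end{Thm}

\begin{proof}
The second assertion follows from the first by symmetry. The set $\sat'(C_{Q;G})$ is $\Ad G$-invariant, so it is enough to show that it contains a $G$-conjugate of $cu$ for all $c\in C$ and $u\in U$.

Set $E:=F(t)$, let $\mathcal{O}\subset E$ be the local ring at $t=1$, and set $z:=\lambda(t)\in\M(\mathcal{O})$. No non-zero power of $t$ is an eigenvalue of $\Ad c^{-1}$, so $zc\in\M^{\reg}(E)$. By Lemma \ref{L:HC}(a), there is $v\in\U(E)$ such that $zcu=v(zc)v^{-1}$.

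Since $\G/\Q$ is projective, the image of $v$ in $(\G/\Q)(E)$ is an $\mathcal{O}$-point. By \ref{E:facts}(b), the projection $\G\to\G/\Q$ has a section on a Zariski neighborhood of every $F$-point, so this $\mathcal{O}$-point lifts to some $k\in\G(\mathcal{O})$. Thus $v=kq$ with $q\in\Q(E)$. Set
\[
w:=z^{-1}k^{-1}(zcu)k=z^{-1}q(zc)q^{-1}.
\]
By the first expression, $w$ is regular at $t=1$, and $w(1)=k(1)^{-1}cu\,k(1)$. By the second, for all but finitely many $t\in F$ the element $w(t)$ lies in $Q$, and its image in $Q/U_Q=M$ is $M$-conjugate to $c$, because $z$ is central in $\M$. For such $t$ we have $w(t)\in CU_Q$. Hence $w(1)\in\sat'(C_{Q;G})$.
\end{proof}

\end{document}
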